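\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\Var}{\operatorname{Var}}

\title{The Exact Global Rate of Convergence of the MLE\\ for Multivariate Interval Censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the global rate of convergence of the maximum likelihood estimator (MLE) of a distribution function on $\RR^d$, $d\ge2$, from current status data. Gao and Wellner bounded its Hellinger error by $n^{-1/3}(\log n)^{(5d-4)/6}$. Under the same hypotheses we show that, with probability tending to one, the error lies between two constant multiples of $n^{-1/3}(\log n)^{(2d-1)/6}$. This is the minimax rate when the unknown distribution is only bounded below by a multiple of Lebesgue measure. When its density is also bounded above, the minimax rate is smaller by the factor $(\log n)^{1/6}$.
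\end{abstract}

\section{Introduction and overview}

This paper answers the following question: how far is the MLE from the truth in the multivariate current status model? Gao and Wellner \cite{GW} proved that the Hellinger distance is $O_p(n^{-1/3}(\log n)^{(5d-4)/6})$, and we know of no later improvement. We show that for every $d\ge2$ its exact order is
\[
r_n\equiv n^{-1/3}(\log n)^{(2d-1)/6}.
\]
The exponent thus falls from $1$ to $1/2$ when $d=2$, and from $11/6$ to $5/6$ when $d=3$. It can fall no further: the matching lower bound holds for the MLE itself, at every distribution covered by \cite{GW}.

The upper bound rests on an entropy estimate for distribution functions that holds in $L_2(Q)$ uniformly in $Q$. The lower bound rests on a packing of the same order located next to any prescribed true distribution. To build it we use an idea from the recent solution of the Brownian sheet small ball problem by Bilyk, Neumayer and Ullrich \cite{BNU}.

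Section~\ref{sec:one} recalls the case $d=1$. Section~\ref{sec:model} describes the multivariate model and states the results, the main one being Theorem~\ref{thm:main}. They are proved in Section~\ref{sec:proofs}, apart from the entropy estimates, which are proved in the Appendix (Section~\ref{sec:app}). Section~\ref{sec:further} examines the hypotheses and lists some open problems.

\section{Current status data on $\RR$}\label{sec:one}

An event time $Y\sim F_0$ is inspected once, at an independent time $T\sim G_0$, and only $(1\{Y\le T\},T)$ is recorded. Given $n$ independent records, the MLE $\hat F_n$ is the isotonic regression of the indicators on the inspection times \cite{Ayer,GrW}. Let $p_F$ be the density of one record under $F$, and let $h^2(p,q)=\frac12\int(\sqrt p-\sqrt q)^2$. The benchmark for what follows is due to van de Geer \cite{vdG93}.

\begin{prop}[van de Geer, 1993]
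If $d=1$, then $h(p_{\hat F_n},p_{F_0})=O_p(n^{-1/3})$.
\end{prop}

There is no logarithm here, and no condition on $F_0$ or $G_0$. We shall see that both features are lost in higher dimensions.

\section{Multivariate current status data: the exact rate}\label{sec:model}

Fix $d\ge2$. Let $Y\sim F_0$ and $T\sim G_0$ be independent random vectors in $[0,\infty)^d$. The data $X_1,\dots,X_n$ are independent copies of $X=(\Delta,T)$, where $\Delta_j=1\{Y_j\le T_j\}$. We use the same letter for a measure and its distribution function, and $\lambda$ denotes Lebesgue measure on $[0,1]^d$. For $\delta\in\{0,1\}^d$ and a finite signed measure $F$ put
\[
C_\delta(t)=\{y:\ 1\{y_j\le t_j\}=\delta_j\text{ for all }j\},\qquad p_F(\delta,t)=F(C_\delta(t)).
\]
Then $X$ has density $p_0\equiv p_{F_0}$ with respect to $\mu\equiv(\text{counting measure})\times G_0$. By the MLE $\hat F_n$ we mean any maximizer of $\sum_i\log p_F(X_i)$ over all distribution functions on $[0,\infty)^d$. Write $h(F)=h(p_F,p_0)$, and $\|\cdot\|$ for the norm of $L_2(G_0)$. Total variation is at most $\sqrt2$ times Hellinger distance. Applying this for each fixed $t$ gives
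\begin{equation}\label{eq:L2h}
\|F-F_0\|\le\sqrt2\,h(F),
\end{equation}
and the same bound for every marginal distribution function.

The proof in \cite{GW} uses Gao's bound $\epsilon^{-1}(\log(1/\epsilon))^{2d-2}$ on the bracketing entropy of distribution functions \cite{Gao}. It pays a further power of the logarithm for the singularity of $1/p_0$. For entropy without brackets in $L_2(\lambda)$, Blei, Gao and Li \cite{BGL} obtained the exponent $d-1/2$ as an upper bound, through a connection with small deviations of the Brownian sheet \cite{Tal94,DKLL}. The sharp small deviation estimate for $d\ge3$ was found only recently; see \cite{BNU,Wen} and the references there.

The closest statistical result concerns least squares regression on a fixed lattice under entire monotonicity. There Fang, Guntuboyina and Sen \cite{FGS} proved a risk bound of order $r_n^2$ and a minimax lower bound of order $n^{-2/3}(\log n)^{(2d-2)/3}$. Kim, Kur and Guntuboyina \cite{KKG} obtained cube root rates, with larger logarithmic factors, for the MLE of a scale mixture of uniform densities. Pointwise estimation in the present model is studied in \cite{Gro}.

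The hypotheses of our main theorem are those of \cite[Theorem 3.1]{GW}.

\begin{thm}\label{thm:main}
Suppose that $F_0$ is concentrated on $[0,M]^d$, and that on this cube $F_0$ and $G_0$ have Lebesgue densities satisfying
\[
c_1^{-1}\le f_0\le c_1,\qquad c_2^{-1}\le g_0\le c_2 .
\]
Outside the cube $G_0$ is arbitrary. There are constants $0<c<C<\infty$, depending only on $d,M,c_1,c_2$, such that $\EE h^2(\hat F_n)\le Cr_n^2$ for all $n\ge2$, and
\[
P\Big(c\,r_n\le\|\hat F_n-F_0\|\le\sqrt2\,h(\hat F_n)\le C\,r_n\Big)\to1 .
\]
\end{thm}

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\EE\int(\hat F_n-F_0)^2\,dG_0\asymp n^{-2/3}(\log n)^{(2d-1)/3}.
\]
\end{cor}

To compare the MLE with other estimators, take $M=1$ and $c_1>1$. Let $\cM$ be the set of probability measures $F$ on $[0,1]^d$ with $F\ge c_1^{-1}\lambda$ as measures. Let $\cM_b$ consist of those members of $\cM$ that have a density bounded by $c_1$.

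\begin{thm}\label{thm:minimax}
Suppose that $G_0$ is concentrated on $[0,1]^d$ and has a density $g_0\le c_2$.
\begin{enumerate}
\item[(a)] $\sup_{F_0\in\cM}\EE h^2(\hat F_n)\le Cr_n^2$, where $C=C(d,c_1,c_2)$.
\item[(b)] If also $g_0\ge c_2^{-1}$, the minimax risk over $\cM$ is of order $r_n^2$.
\item[(c)] If also $g_0\ge c_2^{-1}$, the minimax risk over $\cM_b$ is of order $n^{-2/3}(\log n)^{(2d-2)/3}$.
\end{enumerate}
Parts (b) and (c) hold for both losses $h^2(\tilde F)$ and $\|\tilde F-F_0\|^2$.
\end{thm}

So the MLE is rate optimal on $\cM$. At each point of $\cM_b$ it is slower, by exactly $(\log n)^{1/6}$, than the minimax rate for that class.

\section{Proofs}\label{sec:proofs}

We rescale so that $M=1$. Throughout, $n$ is large, $L=\log n$ and $\alpha=d-1/2$. Thus
\begin{equation}\label{eq:rn}
r_n^3=L^\alpha/n,\qquad \sqrt{L^\alpha r/n}\le r\,r_n\le r^2\quad\text{for }r\ge r_n .
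\end{equation}
Constants $c,C$ depend only on $d,c_1,c_2$ and may change from line to line. The law of $X$ is $P_0$, the empirical measure is $\PP_n$, and $\varepsilon_i$ are independent random signs. Covering numbers are denoted by $N(\cdot)$. We follow the usual conventions on measurability \cite{VW}.

Besides textbook tools \cite{VW,Tsy}, we need two inequalities. The first is due to Klein and Rio \cite[Corollary 1.1]{KR}. If $|g|\le b$ and $P_0g^2\le\sigma^2$ for all $g\in\cG$, then $Z=\sup_{\cG}(\PP_n-P_0)g$ satisfies
\begin{equation}\label{eq:var}
\Var Z\le(\sigma^2+4b\,\EE Z)/n .
\end{equation}
The second is Talagrand's minoration \cite[Section 6.4]{Tal21}. If $z_1,\dots,z_J\in[-b,b]^n$ are at mutual Euclidean distance at least $a$, then
\begin{equation}\label{eq:sud}
\EE\max_j\sum_i\varepsilon_iz_{j,i}\ge c\min\{a\sqrt{\log J},\,a^2/b\}.
\end{equation}

Theorem~\ref{thm:unif} of the Appendix will be used in the following rescaled form. Let $Q$ be a finite measure on $\{\delta\}\times\RR^d$, and suppose that $A\equiv w\,(\text{mass of }Q)^{1/2}\le n^C$. Then, with $F$ ranging over positive measures,
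\begin{equation}\label{eq:size}
\log N\big(\epsilon,\{p_F:F(\RR^d)\le w\},L_2(Q)\big)\le CAL^\alpha/\epsilon,\qquad\epsilon\ge c/n .
\end{equation}
The condition $A\le n^C$ will always be evident.

\begin{lem}\label{lem:max}
Let $0\in\cG$, and let $|g|\le b$ and $P_0g^2\le r^2$ on $\cG$. Suppose that $\log N(\epsilon,\cG,L_2(\PP_n))\le J+S/\epsilon$ for $\epsilon\ge1/n$, where $J$ is a constant and $\EE S\le s$. Then
\[
\EE\sup_{\cG}|(\PP_n-P_0)g|\le C\Big\{\sqrt{sr/n}+b^{1/3}(s/n)^{2/3}+r\sqrt{J/n}+(bJ+1)/n\Big\}.
\]
\end{lem}

\begin{proof}
Put $\rho=\EE\sup_{\cG}|n^{-1}\sum\varepsilon_ig(X_i)|$ and $\hat r^2=\sup_{\cG}\PP_ng^2$. By symmetrization the left side is at most $2\rho$. Dudley's bound gives
\begin{equation}\label{eq:dudley}
\rho\le\frac Cn+\frac C{\sqrt n}\,\EE\int_{1/n}^{\hat r\vee(1/n)}\sqrt{\log N(\epsilon,\cG,L_2(\PP_n))}\,d\epsilon .
\end{equation}
Symmetrization and contraction give $\EE\hat r^2\le r^2+8b\rho$. With $\bar r=r+\sqrt{8b\rho}$, the Cauchy--Schwarz inequality yields $\rho\le C\{1/n+\bar r\sqrt{J/n}+\sqrt{s\bar r/n}\}$. Solving for $\rho$ proves the lemma.
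\end{proof}

As in \cite{vdG00}, we work with $m_F=\log\{(p_F+p_0)/(2p_0)\}$. Concavity of the logarithm gives $\PP_nm_{\hat F_n}\ge0$. Also $P_0m_F\le-2h^2((p_F+p_0)/2,p_0)\le-h^2(F)/8$. Hence
\begin{equation}\label{eq:basic}
h^2(\hat F_n)/8\le(\PP_n-P_0)m_{\hat F_n}.
\end{equation}
We have $|m_F|\le\log(2/p_0)$. The mean value theorem, applied to $z\mapsto\log(1+z^2)$ and to $z\mapsto\log z$, shows that
\begin{equation}\label{eq:lip}
p_0(m_F-m_{F'})^2\le\min\Big\{(\sqrt{p_F}-\sqrt{p_{F'}})^2,\ \frac{(p_F-p_{F'})^2}{p_0+p_F\wedge p_{F'}}\Big\}.
\end{equation}
In particular $P_0m_F^2\le2h^2(F)$. Define $dQ_n=p_0^{-1}d\PP_n$, so that $\EE Q_n\le\mu$. The integral of the left side of \eqref{eq:lip} with respect to $Q_n$ is $\PP_n(m_F-m_{F'})^2$.

Let $m_F^*=m_F1\{p_0>1/n\}$, which is bounded by $CL$. The error made in this truncation is controlled by
\begin{equation}\label{eq:U}
U_n\equiv(\PP_n+P_0)\big[\log(2/p_0)1\{p_0\le1/n\}\big],\qquad\EE U_n\le CL/n .
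\end{equation}
For a subset $E$ of the sample space put
\[
\Phi(E,r)=\EE\sup_{h(F)\le r}|(\PP_n-P_0)(m_F^*1_E)| .
\]
This is subadditive over disjoint sets $E$, and $\Phi(E,r)\le CL\,P_0(E)$.

Next we partition the sample space. For a point $(\delta,t)$ let $u_j=t_j\wedge1$ if $\delta_j=1$, and $u_j=(1-t_j)_+$ if $\delta_j=0$. Then $\lambda(C_\delta(t))=\prod_ju_j$. A \emph{block} is a set
\[
R=\{(\delta,t):\ 2^{-l_j-1}<u_j\le2^{-l_j}\text{ for all }j\},
\]
where $\delta\in\{0,1\}^d$ and $l\in\{0,1,\dots\}^d$ are fixed. Put $|l|=\sum l_j$ and $v_R=2^{-|l|}$. In both of our theorems the blocks carry all the mass of $P_0$, and $p_0\ge cv_R$ on $R$. There are $O((k+1)^{d-1})$ blocks with $|l|=k$.

Let $E_\tau$ be the union of the blocks with $v_R\le\tau$. The superscripts ``in'' and ``out'' denote the parts of a set on which $t\in[0,1]^d$ and $t\notin[0,1]^d$. Finally let $\kappa=1/(64d)$. In the next two lemmas $\tau\in(0,1]$ is fixed, and $o(r^2)$ is uniform in $r\in[r_n,1]$ and in $F_0,G_0$.

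\begin{lem}\label{lem:in}
If $F_0\in\cM$ and $g_0\le c_2$ on $[0,1]^d$, then $\Phi(E_\tau^{\rm in},r)\le C\tau^\kappa r\,r_n+o(r^2)$.
\end{lem}

\begin{proof}
Consider a block with $v\equiv v_R\ge n^{-2/5}$. Let $k=\lceil v^{-1/(4d)}\rceil$ and $\theta=v^{1/2}$, so that $k^d\le Cv^{-1/4}$. Divide $R^{\rm in}$ into $k^d$ congruent cells $B$, and put
\[
W=v^{-1}k^{d/2}\Big(\sum_BQ_n(B)^2\Big)^{1/2}.
\]
We have $\EE Q_n(B)\le Cvk^{-d}$ and $\Var Q_n(B)\le n^{-1}\int_Bp_0^{-1}d\mu\le Ck^{-d}/n$. Therefore $\EE W^2\le C+Ck^d/(nv^2)\le C$. By Cauchy--Schwarz, any union of $j$ cells has $Q_n$-measure at most $vW(j/k^d)^{1/2}$.

On $R^{\rm in}$ the function $p_F$ is nondecreasing in $u$. Call a cell \emph{high} if $p_F\ge\theta$ at its lowest corner, \emph{low} if $p_F<\theta$ at its highest corner, and \emph{cut} otherwise. Each diagonal chain of cells contains at most one cut cell, so at most $dk^{d-1}$ cells are cut.

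Fix one of the at most $3^{k^d}$ patterns of labels, and consider the $F$ that have this pattern. We apply \eqref{eq:lip} and \eqref{eq:size} to each of the three kinds of cell.
\begin{itemize}
\item On high cells take $Q=Q_n/\theta$ and $w=1$. Then $A\le v^{1/4}W^{1/2}$.
\item On cut cells take $Q=CQ_n/v$ and $w=1$. Then $A\le Ck^{-1/4}W^{1/2}\le Cv^{1/(16d)}W^{1/2}$.
\item On low cells $p_F$ is unchanged if $F$ is restricted to the union of the orthants $C_\delta(t)$ at their highest corners. This union has $F$-mass at most $k^d\theta$. Taking $Q=CQ_n/v$ and $w=k^d\theta$ gives $A\le Cv^{1/4}W^{1/2}$.
\end{itemize}
Intersecting the three coverings and summing over patterns, we get
\[
\log N\big(\epsilon,\{m_F^*1_{R^{\rm in}}\},L_2(\PP_n)\big)\le Cn^{1/10}+Cv^{1/(16d)}W^{1/2}L^\alpha/\epsilon .
\]
Lemma~\ref{lem:max} with $b=C\log(e/v)$, together with \eqref{eq:rn}, now gives
\[
\Phi(R^{\rm in},r)\le Cv^{1/(32d)}r\,r_n+Crn^{-9/20}.
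\]
Summing over the $O(L^d)$ blocks with $n^{-2/5}\le v_R\le\tau$ gives a bound of the required form.

The rest of $E_\tau^{\rm in}$ has $\mu$-measure at most $Cn^{-2/5}L^{d-1}$. Its part on which $p_0\le n^{-1/3}$ contributes at most $Cn^{-11/15}L^d=o(r_n^2)$. On the other part use \eqref{eq:size}, for each $\delta$, with $Q=n^{1/3}Q_n$ and $w=1$. Here $\EE A\le Cn^{-1/30}L^{d/2}$, so by Lemma~\ref{lem:max} with $b=CL$ the contribution is $o(r^2)$.
\end{proof}

The next lemma is needed only when $G_0$ puts mass outside the cube.

\begin{lem}\label{lem:out}
Under the hypotheses of Theorem~\ref{thm:main}, $\Phi(E_\tau^{\rm out},r)\le C\tau^\kappa r\,r_n+o(r^2)$.
\end{lem}

\begin{proof}
Now $p_0\le c_1v_R$ on $R$, so only $O(L^d)$ blocks meet $\{p_0>1/n\}$. Fix one of them, with indices $\delta,l$ and $v=v_R$. Let $S=\{j:l_j\ge1\}$. Let $V_l$ be the set of $y$ such that, for each $j\in S$, $y_j\le2^{-l_j}$ if $\delta_j=1$ and $y_j>1-2^{-l_j}$ if $\delta_j=0$. On $R$ the function $p_F$ depends only on the restriction of $F$ to $V_l$. We claim that
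\begin{equation}\label{eq:mass}
h(F)\le r\quad\Longrightarrow\quad F(V_l)\le w\equiv C(v+r).
\end{equation}
The points $t\in[0,1]^d$ with $2^{-l_j}\le u_j\le2^{1-l_j}$ for $j\in S$ form a set of $G_0$-measure at least $cv$. For each such $t$, the set $V_l$ lies in the union of the $C_{\delta'}(t)$ with $\delta'=\delta$ on $S$. This union has $F_0$-mass at most $Cv$. Integrating over these $t$ gives $F(V_l)\le C(v+r^2/v)$, which proves \eqref{eq:mass} if $v\ge r$. If $v<r$, first enlarge $V_l$ by decreasing $l$ until $r\le2^{-|l|}<2r$.

Let $\cG=\{m_F^*1_{R^{\rm out}}:h(F)\le r\}$, $q=Q_n(R^{\rm out})$ and $\mu_R=\mu(R^{\rm out})$. Then $\EE q\le\mu_R\le1$ and $\sum_R\mu_R\le2^d$. We have two entropy bounds, for $\epsilon\ge1/n$:
\begin{align}
\log N(\epsilon,\cG,L_2(\PP_n))&\le CAL^\alpha/\epsilon,\qquad A=w\sqrt{q/v},\label{eq:e1}\\
\log N(\epsilon,\cG,L_2(\PP_n))&\le CL(1+wq/\epsilon^2).\label{eq:e2}
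\end{align}
The first follows from \eqref{eq:size} and \eqref{eq:lip}. The second follows by Maurey's sampling argument. Draw $k$ independent points from the subprobability $F|_{V_l}/w$, allowing empty draws, and let $F'$ give each of them mass $w/k$. On $R$ we have $\EE(\sqrt{p_F}-\sqrt{p_{F'}})^2\le w/k$. By \eqref{eq:lip}, some $F'$ therefore approximates $m_F$ on $R^{\rm out}$ with squared $L_2(\PP_n)$ error at most $wq/k$. At the data points $p_{F'}$ has at most $(n+1)^{dk}$ possible vectors of values, and \eqref{eq:e2} follows.

Put $a=4d+4$. We distinguish three ranges of $v$.

If $v\ge r^2L^a$, then $\EE A\le C(v^{1/2}+L^{-a/2})$. By \eqref{eq:e1} and Lemma~\ref{lem:max} with $b=C\log(e/v)$, we have $\Phi(R^{\rm out},r)\le C(v^{1/4}+L^{-d-1})r\,r_n$. The sum over such blocks with $v\le\tau$ has the required form.

If $v\le r^2L^{-a}$, then $\Phi(R^{\rm out},r)\le CLv\mu_R$, and the sum over such blocks is $o(r^2)$.

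In the remaining range $\EE A\le CL^{a/2}$, and in \eqref{eq:dudley} we have $\EE\hat r^2\le CL^2v\le Cr^2L^{a+2}$. Use \eqref{eq:e1} below $\epsilon_0=rL^{-a}$ and \eqref{eq:e2} above it. Since $\EE\log_+^2(\hat r/\epsilon_0)\le C(\log L)^2$, this gives
\[
\Phi(R^{\rm out},r)\le CL^{-d-1}r^2+rn^{-1/2}L^C+C\sqrt{Lw\mu_R/n}\,\log L .
\]
The first two terms sum to $o(r^2)$. The set $R^{\rm out}$ is empty unless some $l_j=0$, and in this range $|l|$ takes $O(\log L)$ values. So only $O(L^{d-2}\log L)$ blocks matter. By Cauchy--Schwarz, the third terms sum to at most
\[
C\sqrt{(r+r^2L^a)/n}\;L^{(d-1)/2}(\log L)^{3/2}.
\]
This is $o(r^2)$ by \eqref{eq:rn}, because $d-1<\alpha$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}, and of Theorem~\ref{thm:minimax}(a)]
Let $Z(r)=\sup_{h(F)\le r}(\PP_n-P_0)m_F^*$. By Lemmas~\ref{lem:in} and~\ref{lem:out} with $\tau=1$, there is a constant $K$ such that $\EE Z(r)\le r^2/128$ for $Kr_n\le r\le1$. For these $r$, \eqref{eq:var} gives $\Var Z(r)\le CLr^2/n$.

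If $r/2<h(\hat F_n)\le r$, then \eqref{eq:basic} forces $Z(r)+U_n\ge r^2/32$. Chebyshev's inequality and \eqref{eq:U} show that
\[
P\big(r/2<h(\hat F_n)\le r\big)\le CL/(nr^2).
\]
Summing over $r=2^{-j}\ge Kr_n$ gives $P(h(\hat F_n)>Kr_n)\to0$ and $\EE h^2(\hat F_n)\le K^2r_n^2+CL^2/n$.
\end{proof}

For the lower bound we show that the MLE gains at least $cnr_n^2$ in log-likelihood over $F_0$, and that no $F$ very close to $F_0$ can gain so much. We use the following fact, valid under the hypotheses of Theorem~\ref{thm:main} for distribution functions $F_k$:
\begin{equation}\label{eq:polya}
\|F_k-F_0\|\to0\quad\Longrightarrow\quad\sup_t|F_k(t)-F_0(t)|\to0 .
\end{equation}
Indeed, every subsequence has a further subsequence converging almost everywhere on the cube, and hence weakly. Since $F_0$ is continuous, P\'olya's theorem applies.

\begin{lem}\label{lem:gain}
Under the hypotheses of Theorem~\ref{thm:main} there is $c_*=c_*(d,c_1,c_2)>0$ such that $\PP_n\log(p_{\hat F_n}/p_0)\ge c_*r_n^2$ with probability tending to one.
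\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:pack} with the cube $B=[1/4,3/4]^d$, $G=G_0$ and $\epsilon=r_n$. Put $\nu_j=H_j-\pi$, and $s_j=p_{\nu_j}/p_0$ on $\{p_0>0\}$. Then $\log J\asymp nr_n^2$, and $F_0+\theta\nu_j$ is a probability measure for $0\le\theta\le2^{-d}/c_1$. If $C_\delta(t)$ meets $B$, then $p_0(\delta,t)\ge4^{-d}/c_1$; otherwise $p_{\nu_j}(\delta,t)=0$. Consequently
\begin{equation}\label{eq:sj}
P_0s_j=0,\qquad P_0s_j^2\le Cr_n^2,\qquad\|\nu_i-\nu_j\|\ge cr_n\quad(i\ne j).
\end{equation}
By \eqref{eq:polya} and inclusion--exclusion, all $|s_j|$ and $|\nu_j(t)|$ are bounded by a sequence $b_n\to0$.

We apply Bernstein's inequality to each $j$ and to each pair $i\ne j$. Outside an event of probability at most $2J^2\exp(-cnr_n^2/b_n^2)\to0$,
\begin{equation}\label{eq:emp}
\max_j\PP_ns_j^2\le Cr_n^2,\qquad\min_{i\ne j}\PP_n\{\nu_i(T)-\nu_j(T)\}^2\ge cr_n^2 .
\end{equation}

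Let $Z=\max_j\PP_ns_j$. We may generate the data as follows. Draw $T_i$ and an independent sign $\varepsilon_i$, and then let $\Delta_i=\delta$ with probability
\[
p_0(\delta,T_i)\big[1+\varepsilon_i\big(1\{\delta=(1,\dots,1)\}-F_0(T_i)\big)\big].
\]
These numbers are nonnegative, sum to one, and average over $\varepsilon_i$ to $p_0(\delta,T_i)$. Since $\nu_j$ has total mass zero, $\EE[s_j(X_i)\mid T_i,\varepsilon_i]=\varepsilon_i\nu_j(T_i)$. Jensen's inequality, followed by \eqref{eq:sud} on the event that the second half of \eqref{eq:emp} holds, gives
\[
\EE Z\ge\EE\max_j\frac1n\sum_i\varepsilon_i\nu_j(T_i)\ge c\min\{r_n\sqrt{(\log J)/n},\ r_n^2/b_n\}\ge cr_n^2 .
\]
By \eqref{eq:var}, $\Var Z=o((\EE Z)^2)$. So $Z\ge cr_n^2$ with probability tending to one. For the maximizing index $j$ we then have
\[
\PP_n\log(p_{\hat F_n}/p_0)\ge\PP_n\log(1+\theta s_j)\ge\theta Z-\theta^2\PP_ns_j^2\ge(c\theta-C\theta^2)r_n^2 .
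\]
A small fixed $\theta$ completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Fix $\tau,\eta\in(0,1)$, and let $I$ be the union of the blocks with $v_R>\tau$. With $s_F=p_F/p_0-1$ we have
\[
\log(1+s_F)\le s_F1_I+2m_F1_{E_\tau}\le s_F,\qquad P_0s_F\le0 .
\]
It follows that on the set $\mathcal B=\{F:h(F)\le Kr_n,\ \|F-F_0\|\le\eta r_n\}$,
\begin{equation}\label{eq:nogain}
\PP_n\log(p_F/p_0)\le Z+2U_n,\qquad Z\equiv\sup_{F\in\mathcal B}(\PP_n-P_0)(s_F1_I+2m_F^*1_{E_\tau}).
\end{equation}
By Lemmas~\ref{lem:in} and~\ref{lem:out}, the terms $2m_F^*1_{E_\tau}$ contribute at most $(C\tau^\kappa+o(1))r_n^2$ to $\EE Z$.

For $\emptyset\ne S\subset\{1,\dots,d\}$ let $D_S(t)$ be the difference of the $S$-marginal distribution functions of $F$ and $F_0$. Inclusion--exclusion gives $s_F1_I=\sum_Sw_SD_S$. Here the functions $w_S$ do not depend on $F$ and are bounded by $C/\tau$. We apply Lemma~\ref{lem:max} with $J=0$ to each $S$, writing $C_\tau$ for constants that also depend on $\tau$.

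If $|S|<d$, Theorem~\ref{thm:unif} in dimension $|S|$ allows $s=C_\tau L^{\alpha-1}$. By \eqref{eq:L2h} we may take $r=C_\tau r_n$, and $b=C_\tau$. The contribution is $o(r_n^2)$.

If $|S|=d$, we may take $s=C_\tau L^\alpha$ and $r=C_\tau\eta r_n$, and $b=o(1)$ by \eqref{eq:polya}. The contribution is at most $(C_\tau\sqrt\eta+o(1))r_n^2$.

Choose first $\tau$ and then $\eta$ so that $\EE Z\le c_*r_n^2/2$ for large $n$. By \eqref{eq:var}, $\Var Z\le C_\tau Lr_n^2/n=o(r_n^4)$. Thus $Z+2U_n<c_*r_n^2$ with probability tending to one. Comparing \eqref{eq:nogain} with Lemma~\ref{lem:gain}, we find that $P(\hat F_n\in\mathcal B)\to0$. Since $P(h(\hat F_n)\le Kr_n)\to1$, we conclude that $P(\|\hat F_n-F_0\|>\eta r_n)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}(b) and (c)]
By \eqref{eq:L2h} it suffices to prove the upper bounds for $h^2$ and the lower bounds for $\|\cdot\|^2$.

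(b) The upper bound is part (a). Take the $\nu_j$ of Lemma~\ref{lem:gain} with $F_0=\lambda$. For small fixed $\theta$, the measures $\lambda+\theta\nu_j$ belong to $\cM$. By \eqref{eq:sj} they are $c\theta r_n$-separated. The Kullback--Leibler divergence of the corresponding $n$-sample laws from $P_0^n$ is at most $C\theta^2nr_n^2\le(\log J)/10$. Fano's inequality gives the lower bound.

(c) Let $\epsilon_n=n^{-1/3}L^{(d-1)/3}$ and $\mathcal H(\epsilon)=\epsilon^{-1}(\log(1/\epsilon))^{d-1}$. By a theorem of Le Cam and Birg\'e \cite{Bir}, a model with Hellinger entropy at most $n\epsilon^2$ at radius $\epsilon\ge n^{-1/2}$ admits an estimator with $\EE h^2\le C\epsilon^2$. By Lemma~\ref{lem:bdd} this applies to $\cM_b$ with $\epsilon=C\epsilon_n$.

Conversely, Lemma~\ref{lem:bdd} provides $e^{c\mathcal H(\epsilon)}$ members of $\cM_b$ that are $\epsilon$-separated in $L_2(\lambda)$. By its entropy bound, at least $e^{c\mathcal H(\epsilon)/2}$ of them lie in one Hellinger ball of radius $A\epsilon$, for a large constant $A$. Likelihood ratios within $\cM_b$ are bounded by $c_1^2$, so the divergences between these members are at most $CA^2\epsilon^2$ per observation. Fano's inequality applies when $\epsilon$ is a small multiple of $\epsilon_n$.
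\end{proof}

\section{Some related results and further problems}\label{sec:further}

\subsection{The role of the hypotheses}

Theorem~\ref{thm:minimax}(a) uses a lower bound on $F_0$ and an upper bound on $G_0$. Without the first (for $d\ge3$), or without the second, no estimator attains the rate $n^{-1/3}$ uniformly, even up to logarithms.

\begin{prop}
Consider the loss $h^2$.
\begin{enumerate}
\item[(a)] If $G_0=\lambda$, the minimax risk over all distributions on $[0,1]^d$ is at least $cn^{-d/(2d-1)}$.
\item[(b)] For every $n$ there is a $G_0$ on $[0,1]^d$, with density $g_0\ge1/2$, for which the minimax risk over all distributions $F_0\ge\lambda/2$ on $[0,1]^d$ is at least $cn^{-1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
For nonnegative integer vectors $i$ with $\sum_ji_j=k-1$, let $B_i=i/k+[0,1/(2k)]^d$. There are $N\asymp k^{d-1}$ such cubes, and no point of one is coordinatewise below a point of another. Let $e_i^+$ and $e_i^-$ be the uniform distributions on the even and the odd vertices of $B_i$, the lowest vertex being even. Their $(d-1)$-dimensional marginals agree, so they give the same mass to $C_\delta(t)$ whenever $t\notin B_i$.

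For $\omega\in\{+,-\}^N$ put $F_\omega=N^{-1}\sum_ie_i^{\omega_i}$, and let $\gamma=G_0(B_i)$. Changing $\omega_i$ moves the law of $X$ by at most $\gamma/N$ in total variation. In the interior of $B_i$ we have $F_\omega=2^{1-d}N^{-1}1\{\omega_i=+\}$. So the two values of $\omega_i$ are separated by at least $c\gamma/N$ in $\int_{B_i}(\sqrt F-\sqrt{F'})^2dG_0$. By Assouad's lemma the minimax risk is at least $c\gamma$, provided $n\gamma/N\le1/2$. For (a) we have $\gamma=(2k)^{-d}$, and we take $k\asymp n^{1/(2d-1)}$.

For (b), shrink the whole configuration into $[0,N^{-1/d}]^d$ and replace $F_\omega$ by $(F_\omega+\lambda)/2$. Let $G_0$ be the average of $\lambda$ and the uniform distribution on $\bigcup B_i$. Since $\prod_jt_j\le1/N$ on the cubes, the preceding estimates persist, now with $\gamma\asymp1/N$. Take $N\asymp\sqrt n$.
\end{proof}

\subsection{Open problems}

We do not know whether the lower bound on $F_0$ can be removed from Theorem~\ref{thm:minimax}(a) when $d=2$. Nor do we know whether $h(\hat F_n)/r_n$ converges under the hypotheses of Theorem~\ref{thm:main}. Our results also leave open the rate of the MLE at a fixed point.

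Since Theorem~\ref{thm:unif} places no condition on the design, it may help in the other models discussed in \cite[Section 5]{GW}: the in-out model, case 2 censoring, and scale mixtures of uniform densities. We have not determined the exact rates there.

\section{Appendix}\label{sec:app}

For $Q=\lambda$ the first result is in \cite{BGL}; the point here is uniformity in $Q$. The proof combines finite rank approximation, as in \cite{DKLL}, with the range tree decomposition \cite{Ben}, which is familiar in discrepancy theory \cite{Nik}.

\begin{thm}\label{thm:unif}
Let $d\ge1$ and $\delta\in\{0,1\}^d$. Let $\mathcal F$ be the class of functions $t\mapsto F(C_\delta(t))$, where $F$ is a subprobability measure on $\RR^d$. For every probability measure $Q$ on $\RR^d$,
\[
\log N(\epsilon,\mathcal F,L_2(Q))\le C_d\,\epsilon^{-1}(\log(e/\epsilon))^{d-1/2},\qquad0<\epsilon\le1 .
\]
\end{thm}

\begin{proof}
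By the law of large numbers, a finite separated family remains separated under some empirical measure. So we may assume that $Q$ is uniform on a list of $2^p$ points, with $p$ as large as we wish. On this list each member of $\mathcal F$ is a convex combination of indicators of sets $O$. Each $O$ is an intersection of initial segments of $d$ fixed linear orders, one for each coordinate, with ties broken arbitrarily.

We claim that for any $2^mb$ points carrying $d$ linear orders, there is a family of at most $2^m(m+1)^{d-1}$ sets with the following property. Every $O$ is a disjoint union of members of the family and at most $d(m+1)^{d-1}b$ further points.

For $d=1$ take consecutive runs of $b$ points. For $d>1$, cut the last order into $2^{m-j}$ runs of length $2^jb$, for each $0\le j\le m$. Apply the claim for $d-1$ orders within every run. An initial segment of the last order is a disjoint union of at most one run of each length and fewer than $b$ points. Summing the two counts over $j$ proves the claim.

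Take $b=2^{p-m}$, and let $\Pi$ be the orthogonal projection in $L_2(Q)$ onto the span of the indicators of this family. Its rank is at most $2^m(m+1)^{d-1}$, and $\|(I-\Pi)1_O\|_Q^2\le d2^{-m}(m+1)^{d-1}$. Let $\xi$ be a standard Gaussian vector in $L_2(Q)$. Rounding the initial segments shows that the $1_O$ have covering numbers at most $(C/u)^{2d}$ at radius $u\le1$. The same is then true of the $(I-\Pi)1_O$, and Dudley's bound gives
\[
\EE\sup_O|\langle\xi,(I-\Pi)1_O\rangle|\le C2^{-m/2}(m+1)^{d/2}.
\]
By convexity, for each $f'\in\mathcal F$ and $r\le1$,
\[
\EE\sup_{f\in\mathcal F,\ \|f-f'\|_Q\le r}\langle\xi,f-f'\rangle\le r2^{m/2}(m+1)^{(d-1)/2}+C2^{-m/2}(m+1)^{d/2}.
\]
With $2^m\asymp r^{-1}\sqrt{\log(e/r)}$, the right side is at most $Cr^{1/2}(\log(e/r))^{(2d-1)/4}$. By Sudakov's inequality, every ball of radius $r$ in $\mathcal F$ is covered by $\exp\{Cr^{-1}(\log(e/r))^{d-1/2}\}$ balls of radius $r/2$ centered in $\mathcal F$. Iterate over $r=1,1/2,1/4,\dots$.
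\end{proof}

From now on $d\ge2$. In the next proof, the exponential of a Gaussian sum over dyadic boxes, and its second moment bound by counting boxes, are adapted from \cite[Section 2]{BNU}. Similar step functions and their primitives appear in \cite{Wen}. What we add is the averaging in Step 3, which moves the packing to a prescribed center while preserving positivity.

\begin{thm}\label{thm:pack}
Let $\pi$ be the uniform distribution on a cube $B$, and let $G$ be any probability measure on $\RR^d$. For all small $\epsilon$ there are probability measures $H_1,\dots,H_J$ on $B$ such that $\log J\asymp\epsilon^{-1}(\log(1/\epsilon))^{d-1/2}$ and
\[
\|H_j-\pi\|_*^2\equiv\sum_\delta\int p_{H_j-\pi}(\delta,t)^2\,dG(t)\le C\epsilon^2,\qquad\|H_i-H_j\|_{L_2(\pi)}\ge c\epsilon\quad(i\ne j).
\]
The constants depend only on $d$.
\end{thm}

\begin{proof}
An affine change of variables reduces us to $B=[0,1]^d$ and $\pi=\lambda$. We identify densities with their measures.

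\emph{Step 1: test functions.} Let $\psi$ take the values $1,-1,-1,1$ on the four quarters of $[0,1)$, and $0$ elsewhere. Let $\phi(x)=\int_0^x\psi$. Then $|\phi|\le1$, $\int\phi=0$ and $\int\phi^2=1/48$. There are $N=2^mq$ dyadic boxes $R$ of volume $2^{-m}$, where $q=\binom{m+d-1}{d-1}$. Let $\psi_R$ and $\phi_R$ be the tensor powers of $\psi$ and $\phi$, transported affinely to $R$.

On a dyadic interval, the copy of $\psi$ is the difference of the Haar functions of the two halves. Hence the $\psi_R$ are orthogonal. If $f$ is integrable with distribution function $D$, Fubini's theorem gives $\int D\psi_R=(-1)^d2^{-m}\int f\phi_R$. By Bessel's inequality, the vector $a(f)=(2^{-m/2}\int f\phi_R)_R\in\RR^N$ satisfies
\begin{equation}\label{eq:bessel}
|a(f)|\le\|D\|_{L_2(\lambda)},\qquad a(1)=0 .
\end{equation}

\emph{Step 2: a random density.} Let $g$ be standard Gaussian in $\RR^N$. Put $\Xi=\sum_Rg_R\phi_R$, with covariance $\Gamma(y,z)=\sum_R\phi_R(y)\phi_R(z)$. Set
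\[
\beta^2=\tfrac12(m+1)^{2-d},\qquad\Psi(y)=\exp\{\beta\,\Xi(y)-\beta^2\Gamma(y,y)/2\},\qquad\epsilon=\beta2^{-m}\sqrt q .
\]
Then $\epsilon\asymp2^{-m}\sqrt m$ and $N\asymp\epsilon^{-1}(\log(1/\epsilon))^{d-1/2}$. It suffices to treat these values of $\epsilon$.

Suppose that the smallest dyadic box containing $y$ and $z$ has volume $2^{-m-s}$. If $s<0$, then $\Gamma(y,z)=0$. If $s\ge0$, counting the boxes $R$ that contain both points gives
\[
|\Gamma(y,z)|\le\min(s+1,m+1)^{d-1}\le(s+1)(m+1)^{d-2}.
\]
The pairs $(y,z)$ with a given $s$ have measure at most $(m+s+1)^{d-1}2^{-m-s}$. Since $e^{1/2}<2$,
\begin{equation}\label{eq:count}
\iint\Gamma^2e^{\beta^2|\Gamma|}\le\sum_{s\ge0}(m+s+1)^{d-1}2^{-m-s}(s+1)^{2d-2}e^{(s+1)/2}\le C2^{-m}q .
\end{equation}
Now $\EE\Psi(y)=1$, $\EE\Psi(y)\Xi(y)=\beta\Gamma(y,y)$ and $\EE\Psi(y)\Psi(z)=e^{\beta^2\Gamma(y,z)}$. Using $\iint\Gamma=0$ and \eqref{eq:count}, we get
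\[
\EE\langle a(\Psi),g\rangle=48^{-d}\epsilon\sqrt N,\qquad
\EE|a(\Psi)|^2=2^{-m}\iint\Gamma(e^{\beta^2\Gamma}-1)\le C\epsilon^2 .
\]
Let $\Omega=\{\int\Psi\le b,\ |a(\Psi)|\le b\epsilon\}$. By H\"older's inequality, $\EE|\langle a(\Psi),g\rangle|1_{\Omega^c}\le C\epsilon\sqrt N\,P(\Omega^c)^{1/4}$. By Markov's inequality, a large constant $b\ge1$ makes this at most $48^{-d}\epsilon\sqrt N/2$.

Define $f=1+(\Psi-\int\Psi)/b$ on $\Omega$, and $f=1$ on $\Omega^c$. This is a random probability density. For some $c_0=c_0(d)>0$ it satisfies
\begin{equation}\label{eq:f}
\bar f\equiv\EE f\le2,\qquad|a(f)|\le\epsilon,\qquad\EE\langle a(f),g\rangle\ge3c_0\epsilon\sqrt N .
\end{equation}

\emph{Step 3: recentering.} By Theorem~\ref{thm:unif}, the values of $f$ can be split into classes $\cK_1,\dots,\cK_{J_0}$ of $\|\cdot\|_*$-diameter at most $A\epsilon$, with $\log J_0\le CN/A$. Fix $A\ge1$ so large that $2\log J_0\le c_0^2N$. Put
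\[
w_z=P(f\in\cK_z),\qquad S_z(g)=\sup_{f'\in\cK_z}\langle a(f'),g\rangle .
\]
Each $S_z$ is $\epsilon$-Lipschitz, so Gaussian concentration gives $\EE\max_z(S_z-\EE S_z)\le\epsilon\sqrt{2\log J_0}\le c_0\epsilon\sqrt N$. On the event $f\in\cK_z$ we have $\langle a(f),g\rangle\le S_z(g)$. Hence \eqref{eq:f} implies that $\sum_zw_z\EE S_z\ge2c_0\epsilon\sqrt N$. In other words, the Minkowski average $\cK=\sum_zw_z\cK_z$ satisfies
\begin{equation}\label{eq:width}
\EE\sup_{f'\in\cK}\langle a(f'),g\rangle\ge2c_0\epsilon\sqrt N,\qquad\sup_{f'\in\cK}|a(f')|\le\epsilon .
\end{equation}
Moreover $\bar f=\sum_zw_z\EE[f\mid f\in\cK_z]$, so every member of $\cK$ is within $\|\cdot\|_*$-distance $A\epsilon$ of $\bar f$.

\emph{Step 4: the packing.} Choose a maximal family $f_1,\dots,f_J\in\cK$ with $|a(f_i)-a(f_j)|\ge c_0\epsilon$ for $i\ne j$. The expectation in \eqref{eq:width} is at most $c_0\epsilon\sqrt N+\epsilon\sqrt{2\log J}$. Thus $\log J\ge c_0^2N/2$. After discarding members if necessary, $\log J\asymp N$.

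Let $H_j$ have density $1+(f_j-\bar f)/2$, which is nonnegative because $\bar f\le2$. Then $\|H_j-\lambda\|_*\le A\epsilon/2$, and the separation follows from \eqref{eq:bessel}.
\end{proof}

The exponent in the last lemma is classical for unweighted classes with a bounded mixed derivative; see \cite[Chapter 6]{DTU}. We include a proof that covers the Hellinger metric.

\begin{lem}\label{lem:bdd}
Let $G_0\le c_2\lambda$ and $\mathcal H(\epsilon)=\epsilon^{-1}(\log(1/\epsilon))^{d-1}$. For small $\epsilon$ we have $\log N(\epsilon,\cM_b,h)\le C\mathcal H(\epsilon)$. Moreover, $\cM_b$ contains $e^{c\mathcal H(\epsilon)}$ distribution functions that are $\epsilon$-separated in $L_2(\lambda)$.
\end{lem}

\begin{proof}
Define $(\mathcal Tf)(t)=t^{-1/2}\int_0^tf$ on $L_2[0,1]$; its norm is at most one. On $\cM_b$ we have $p_F\ge c_1^{-1}\prod u_j$. So $h^2(p_F,p_{F'})$ is at most $C$ times the sum of $\|\mathcal T^{\otimes d}(f-f')\|_2^2$ over the $2^d$ coordinate reflections of the densities.

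Let $t_i=(i/k)^2$, and suppose that $f$ integrates to zero over each interval $[t_i,t_{i+1}]$. By Cauchy--Schwarz,
\[
\|\mathcal Tf\|_2^2\le\max_i\frac{(t_{i+1}-t_i)^2}{t_{i+1}}\,\|f\|_2^2\le\frac4{k^2}\|f\|_2^2 .
\]
Thus the $k$th singular value of $\mathcal T$ is at most $4/k$. It follows that $\mathcal T^{\otimes d}$ has at most $C\rho^{-1}(\log(e/\rho))^{d-1}$ singular values above $\rho$, for $\rho\le1$. The volume bound for an ellipsoid sums these counts over $\rho=2^j\epsilon$, $j\ge0$, and gives the entropy estimate.

For the packing, keep the notation of the previous proof, but take $\Psi=\sin(\Xi/\sqrt q)$. Since $|\Gamma|\le q$, Gaussian integration gives
\[
\EE\Psi(y)\Xi(y)\ge\Gamma(y,y)/(2\sqrt q),\qquad|\EE\Psi(y)\Psi(z)|\le\sinh(|\Gamma(y,z)|/q)\le2|\Gamma(y,z)|/q .
\]
With \eqref{eq:count} this yields $\EE\langle a(\Psi),g\rangle\ge c2^{-m}\sqrt N$ and $\EE|a(\Psi)|^2\le C2^{-2m}$.

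Truncate to the event $|a(\Psi)|\le b2^{-m}$ as in Step 2, and argue as in Step 4. We obtain $e^{cN}$ functions $\Psi_j$, bounded by one, whose vectors $a(\Psi_j)$ are $c2^{-m}$-separated. For small fixed $\theta$ the densities $1+\theta(\Psi_j-\int\Psi_j)$ belong to $\cM_b$. By \eqref{eq:bessel} their distribution functions are $c\theta2^{-m}$-separated in $L_2(\lambda)$. Finally $N\asymp\mathcal H(2^{-m})$.
\end{proof}

\end{document}
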